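\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheoremstyle{titled}{}{}{\itshape}{}{\bfseries}{.}{ }{\thmnumber{#2}\thmnote{. #3}}
\newtheoremstyle{titledrm}{}{}{\normalfont}{}{\bfseries}{.}{ }{\thmnumber{#2}\thmnote{. #3}}
\theoremstyle{titled}
\newtheorem{prop}{}[subsection]
\renewcommand{\theprop}{\thesubsection.\Alph{prop}}
\theoremstyle{titledrm}
\newtheorem{rem}[prop]{}
\theoremstyle{plain}
\newtheorem*{main}{Main Theorem}

\newcommand{\A}{\mathcal A}
\newcommand{\Sh}{\mathcal S}
\newcommand{\UD}{\underline\Delta}
\newcommand{\GG}{\Gamma}
\newcommand{\Ga}{\alpha}
\newcommand{\Ge}{\epsilon}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\im}{\boldsymbol i}
\newcommand{\id}{\operatorname{id}}
\newcommand{\cu}{\operatorname{cup}}
\newcommand{\ca}{\operatorname{cap}}
\newcommand{\pr}[2]{\langle #1,#2\rangle}

\title[Quantum Relatives via Extreme States]
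{Quantum Relatives of Alexander Polynomial via Extreme States}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Viro extended the multivariable Conway function to colored framed trivalent
graphs in two ways, using quantum $gl(1|1)$ and $sl(2)$, and found face state
sums for both extensions. We give one short elementary proof of these results
for both cases. It rests on expressing all cups, caps and vertices through the
two states in which all arrows point the same way.
\end{abstract}

\maketitle

\section*{Introduction}

\subsection*{Conway Function of a Graph}
In \cite{V} Viro constructed two functors $\A^1$, $\A^2$ on colored framed
trivalent graphs, and derived from them invariants $\UD^1$, $\UD^2$ of closed
graphs. The first comes from quantum $gl(1|1)$. The second comes from quantum
$sl(2)$ at $q=\sqrt{-1}$ and modifies a construction of Deguchi and Akutsu
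\cite{DA}. Both are specified by tables of Boltzmann weights.

\subsection*{Earlier Proofs}
In \cite{V} isotopy invariance rests on the Reshetikhin--Turaev theorem
\cite{RT} and on a long verification of the vertex moves, which is left to the
reader. Independence of the cut is proved by decomposing tensor products, with
a separate argument for degenerate colors. The Conway function is recognized by
Turaev's axioms \cite{Tu} in the first theory, and carried to the second by a
recoloring functor. The face model comes from six moves of a contour, each with
its own skein relation.

Parts of the subject have since been treated in other ways. Independence of the
cut is now an instance of ambidexterity \cite{GPT}, which can be read off the
indecomposable summands of $V\otimes V^*$ \cite{GKP}. Costantino and Murakami
\cite{CM} construct the $sl(2)$ invariant and a face model at general roots of
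unity from quantum $6j$-symbols. Sartori \cite{S} gives a complete
representation-theoretic account of the $gl(1|1)$ invariant of uncolored links.
Bao \cite{B} and Bao and Wu \cite{BW} identify $\UD^1$ with a sum over Kauffman
states, for graphs without strong vertices.

\subsection*{Results}
We prove the following theorem, which collects the main results of \cite{V}:
Sections 2.5, 2.9, 3.2, 3.4, 6.2, 6.3 and statements 7.5.A, 7.7.G, 8.6.A,
10.4.A, 10.5.A. All the terms are defined below.

\begin{main}[Viro]
Let $\nu=1$ or $2$, and fix a $\nu$-palette over a commutative ring $B$. In
{\rm(2)--(4)} let $B$ be a field.
\begin{enumerate}
\item The Boltzmann weights define a functor $\A^\nu$ on isotopy classes of
colored framed graphs.
\item If a closed graph $\GG$ is cut at an edge of charge $a$, the resulting
operator is $\{a\}\,\UD^\nu(\GG)\id$, where $\UD^\nu(\GG)\in B$ does not depend
on the cut.
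\item For a framed link $L$ with linking matrix $(\ell_{ij})$ and colors
$(t_i,T_i)$ or $A_i$,
\begin{align*}
\UD^1(L)&=\nabla_L(t_1^2,\dots,t_k^2)\prod_{i,j}t_i^{-2\ell_{ij}T_j},\\
\UD^2(L)&=\nabla_L(\im^{1+A_1},\dots,\im^{1+A_k})\;
\im^{\sum_{i,j}\ell_{ij}(A_iA_j-1)/2}.
\end{align*}
\item The sum \eqref{Z} is unchanged when its contour moves, and $\UD^\nu$ is
given by the face state sum \eqref{face}.
\end{enumerate}
\end{main}

Strong vertices and non-orientable framings are allowed. Apart from the
definitions of \cite{V}, we use the Reidemeister theorem for framed graphs,
Alexander's theorem that every link is a closed braid, and Hartley's definition
of the Conway function $\nabla$.

\subsection*{What Makes the Proof Shorter}
First, we record the orientation of an edge as a parity in its color. The two
theories become one, and there are no cases according to orientation. This
develops the charges and symmetries noticed in \cite[2.6, 3.3, 4.3]{V}. It is an
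elementary form of the relation between the two quantum groups studied in
\cite{MR}, \cite{KP}.

Second, with Viro's scaling every cup, cap and vertex is obtained from one of
the {\em extreme states\/} $e_{00}$, $e_{11}$ by a single application of an
operator $X$ or $Y$ (Lemma \ref{extreme}). Highest weight vectors are the usual
way to find Clebsch--Gordan maps. What matters here is that no denominators
occur, and that cups and caps have the same form as vertices. As a result,
turning a vertex over is checked on one vector, and two different cuts are
governed by the same matrix entry. No ribbon Hopf (super)algebra,
classification of modules or genericity argument is needed.

The remaining ideas are borrowed, and are proved here in the form required.
The operators $X$, $Y$, $K$ are the generators of the quantum group, and Lemma
\ref{Rlemma} is the standard quasitriangularity calculation. Part (3) uses the
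exterior algebra method of Kauffman and Saleur \cite{KS}; see \cite{RSW},
\cite{CE} for several variables. Part (4) uses the passage to the shadow world
of Kirillov and Reshetikhin \cite{KR}, arranged so that one identity covers all
moves of the contour.

\tableofcontents

\section{Preliminaries on Colored Graphs}

\subsection{Diagrams and Moves}
A {\em framed graph\/} is a trivalent graph in $\R^2\times[0,1]$, together with
a compact surface, possibly non-orientable, of which it is a deformation
retract. Circle components and ends on the two boundary planes are allowed. A
graph without ends is {\em closed}.

Diagrams are read upwards. They are composed of vertical strands and {\em
elementary pieces\/}: cups, caps, crossings, half-twists, {\em splits\/}
(vertices with one lower and two upper legs) and {\em merges\/} (two lower legs
and one upper). Let $R$ be the crossing whose overpass joins the lower left end
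to the upper right end. Let $H$ be $R$ followed by a positive half-twist on each
strand. We use the Reidemeister theorem in the following standard form; see
\cite{Ka}, \cite{RT} and, for pictures with half-twists, \cite[1.8]{V}.

\begin{prop}[Moves]\label{moves}
Diagrams of isotopic framed graphs are related by exchanging the heights of
distant pieces and by the following moves and their inverses:
\begin{enumerate}
\item[(M1)] cancelling two opposite crossings or half-twists, or carrying a
half-twist through a cup or a cap;
\item[(M2)] straightening a zigzag, or replacing a split with a cap on one of
its upper legs by a merge;
\item[(M3)] sliding a strand over or under an elementary piece;
\item[(M4)] erasing $H$ on top of a cup, or replacing $H$ on top of a split by a
positive half-twist on the lower leg, the vertex being turned over.
\end{enumerate}
\end{prop}

Moves (M1)--(M3) include planar isotopy, so (M4) is needed in one position only.
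Its mirror image follows by cancelling $H$ against $H^{-1}$.

\subsection{Colorings}
A {\em $1$-palette\/} consists of subgroups $M\subset B^\times$ and
$W\subset B^+$ with $1\in W$, and a bilinear pairing $M\times W\to M$,
$(t,T)\mapsto t^T$, with $t^1=t$. A coloring gives each edge (or circle) an
orientation and a pair $(t,T)$ with $t^4\ne1$. At a vertex put $\Ge_i=1$ for
outgoing and $\Ge_i=-1$ for incoming edges. It is required that
\[
t_1^{\Ge_1}t_2^{\Ge_2}t_3^{\Ge_3}=1,\qquad
\Ge_1T_1+\Ge_2T_2+\Ge_3T_3=-\Ge_1\Ge_2\Ge_3 .
\]
If $\Ge_1=\Ge_2=\Ge_3$, the vertex is {\em strong}, and the coloring includes a
cyclic order of its legs.

A {\em $2$-palette\/} consists of a subring $W\subset B$ and an exponential
$w\mapsto\im^w\in B^\times$. As the weights of \cite{V} presuppose,
$w\mapsto\im^{w/4}$ is a homomorphism and $\im^2=-1$. A coloring gives each edge
an orientation and an element $A\in W$ with $\im^{2A+2}\ne1$, up to reversing
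the orientation together with the sign of $A$. At a vertex
$\sum\Ge_iA_i=\pm1$. No vertex is called strong in this case.

\subsection{Charges}
To either palette we attach an abelian group $G$, written additively, an element
$\Ga\in G$, a parity $p:G\to\Z/2$, a symmetric bilinear pairing
$G\times G\to B^\times$ and a function $h:G\to B^\times$.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c}
&\nu=1&\nu=2\\ \hline
G&M\times W\times\Z/2&W\\
a,\ b&(t,F,\delta),\ (u,F',\delta')&a,\ b\\
\Ga&(1,-2,1)&2\\
p(a)&\delta&0\\
\pr ab&(-1)^{\delta\delta'}t^{-F'}u^{-F}&\im^{ab/2}\\
h(a)&t^{-F-1}&\im^{a(a-2)/4}\\
\text{charge of a color}&(t,T-1,0)&A+1
\end{array}
\]
Put
\[
\bar a=\Ga-a,\qquad x_a=\pr a\Ga,\qquad \{a\}=x_a-x_a^{-1}.
\]
In both columns $x_\Ga=-1$. Hence
\[
x_{a-\Ga}=-x_a,\qquad x_{\bar a}=-x_a^{-1},\qquad
\{a-\Ga\}=-\{a\},\qquad\{\bar a\}=\{a\}.
\]
Substitution also gives
\begin{equation}\label{h}
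\begin{gathered}
h(\bar a)=h(a),\qquad h(a)^2\pr a{\bar a}=1,\\
h(a)h(b)\pr ab=(-1)^{p(a)p(b)}h(a+b).
\end{gathered}
\end{equation}

The last row of the table assigns a {\em charge\/} $a$ to the direction of an
edge given by its orientation. To the opposite direction we assign $\bar a$.
Since $x_a$ is $t^2$ or $\im^{1+A}$, the restriction on colors says that
$\{a\}\ne0$. In particular $2\Ga\ne0$ as soon as there is a color, because
$\pr a{2\Ga}=x_a^2\ne1$.

At a vertex the outward charges are $(t_i^{\Ge_i},\Ge_iT_i-1,(1-\Ge_i)/2)$ or
$\Ge_iA_i+1$. So the vertex conditions say exactly that their sum is $\Ga$ or
$2\Ga$. We call the vertex {\em odd\/} or {\em even}, respectively. At an even
vertex the inward charges add up to $\Ga$.

\begin{prop}[Lemma]\label{strong}
Let $a,b$ be two of the outward charges at an odd vertex, or two of the inward
charges at an even vertex. The vertex is strong if and only if $p(a)=p(b)=1$.
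\end{prop}

\begin{proof}
For $\nu=2$ neither holds. For $\nu=1$ the three parities add up to $p(\Ga)=1$,
and the vertex is strong when they are equal.
\end{proof}

From now on we treat both cases together and omit $\nu$.

\section{The Functor}

\subsection{Boltzmann Weights}\label{weights}
A {\em state\/} of a diagram puts an arrow on each of the arcs into which
crossings and vertices divide it. To a point of a strand with upward charge $a$
we assign the free $G$-graded module $V_a$ with basis $e_0$ (arrow up, degree
$a$) and $e_1$ (arrow down, degree $a-\Ga=-\bar a$). A horizontal level gets the
tensor product of these modules. We write $e_{ij}=e_i\otimes e_j$, and $e^i$,
$e^{ij}$ for the dual bases. The matrix entries of the pieces are as follows.

\begin{enumerate}
\item[(W1)] An arrow of charge $a$ running from left to right has weight $x_a$
at a maximum and $x_a^{-1}$ at a minimum. From right to left the weight is $1$.
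\item[(W2)] At an odd vertex exactly one arrow must enter, and at an even vertex
exactly two; otherwise the weight is $0$. The charge $c$ of the exceptional
arrow is then the sum of the other two. So the state is a superposition of two
{\em currents}, each passing through the exceptional leg and one other leg. A
current having an extremum at the vertex contributes its weight (W1). There is a
further factor $\{c\}$ if the vertex is odd, and $-1$ if it is strong and
ordered clockwise.
\item[(W3)] A half-twist of sign $\pm$ has weight $h(a)^{\pm1}$.
\item[(W4)] The crossing $R:V_a\otimes V_b\to V_b\otimes V_a$ is $\pr ab$ times
the map
\[
\begin{aligned}
e_{00}&\mapsto e_{00},&\qquad
e_{01}&\mapsto x_a^{-1}e_{10}+\{a\}x_b^{-1}e_{01},\\
e_{10}&\mapsto x_b^{-1}e_{01},&
e_{11}&\mapsto-x_a^{-1}x_b^{-1}e_{11}.
\end{aligned}
\]
The opposite crossing is its inverse.
\end{enumerate}

These are Viro's weights written in terms of charges; the dictionary is in the
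Appendix. Composing the pieces gives the operator $\A$ of a diagram. Strong
vertices are ordered counterclockwise unless we say otherwise.

\subsection{Two Operators}
Let $K$ multiply a vector of degree $d$ by $x_d$. On $V_a$ put
\[
Xe_0=\{a\}e_1,\qquad Ye_1=e_0,\qquad Xe_1=Ye_0=0.
\]
Extend these to tensor products by the associative rules
\[
X=X\otimes K^{-1}+1\otimes X,\qquad Y=Y\otimes1+K\otimes Y,
\]
with $X=Y=0$ on the empty product $B$. The operator $X$ lowers the degree by
$\Ga$ and $Y$ raises it by $\Ga$, so both anticommute with $K$. We have
\begin{equation}\label{XY}
X^2=Y^2=0,\qquad YX-XY=K-K^{-1}.
\end{equation}
This is clear on $V_a$, and it passes to tensor products because the mixed terms
cancel by anticommutation with $K$.

Call a map {\em equivariant\/} if it preserves degrees and commutes with $X$ and
$Y$. Compositions and tensor products of such maps are equivariant.

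For tensor products $U,U'$ of the modules $V_a$, define
\[
R_{U,U'}=PDN:U\otimes U'\to U'\otimes U,\qquad N=1+X\otimes Y,
\]
where $P$ exchanges the factors and $D$ multiplies a vector of bidegree $(d,d')$
by $\pr d{d'}$. For $V_a,V_b$ this is (W4). It is invertible, since
$N^{-1}=1-X\otimes Y$.

\begin{prop}[Lemma on Crossings]\label{Rlemma}
The map $R_{U,U'}$ is equivariant. It is the operator of the diagram in which
all strands of $U$ pass over all strands of $U'$.
\end{prop}

\begin{proof}
By bilinearity $(X\otimes1)D=D(X\otimes K)$ and
$(Y\otimes1)D=D(Y\otimes K^{-1})$, and likewise with the factors exchanged. Thus
$XR-RX$ and $YR-RY$ are $PD$ times
\begin{align*}
(X\otimes K+1\otimes X)N-N(X\otimes K^{-1}+1\otimes X)&=X\otimes E,\\
(Y\otimes1+K^{-1}\otimes Y)N-N(Y\otimes1+K\otimes Y)&=-E\otimes Y,
\end{align*}
where $E=K-K^{-1}+XY-YX=0$. The second assertion follows by induction from the
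identities
\begin{align*}
D_{13}N_{13}D_{12}N_{12}&=D_{13}D_{12}\bigl(1+X_1(Y_2+K_2Y_3)\bigr),\\
D_{13}N_{13}D_{23}N_{23}&=D_{13}D_{23}\bigl(1+(X_1K_2^{-1}+X_2)Y_3\bigr).
\end{align*}
Here subscripts indicate tensor factors. To obtain them, move $D$ to the left
and use $X^2=Y^2=0$.
\end{proof}

\subsection{Extreme States}
For a split $V_c\to V_a\otimes V_b$ or a merge $V_a\otimes V_b\to V_c$ the
vertex condition reads $c=a+b$ or $c=a+b-\Ga$. Denote the operators by
$s^+,m^+$ in the first case and by $s^-,m^-$ in the second. The vertices
$s^+,m^-$ are odd, and $s^-,m^+$ are even. Let $\cu_a$ and $\ca_a$ be the vector
and the covector of $V_a\otimes V_{\bar a}$ given by a cup and a cap.

\begin{prop}[Lemma on Extreme States]\label{extreme}
We have
\[
\begin{aligned}
s^+e_0&=\{c\}e_{00},&\ s^+e_1&=Xe_{00},&\qquad
e^0m^+&=e^{00},&\ e^1m^+&=e^{00}Y,\\
s^-e_0&=Ye_{11},& s^-e_1&=e_{11},&
e^0m^-&=e^{11}X,& e^1m^-&=\{c\}e^{11},
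\end{aligned}
\]
\[
\cu_a=Ye_{11},\qquad \ca_a=e^{00}Y,\qquad \{a\}\ca_a=e^{11}X.
\]
All these pieces are equivariant, and $m^\pm s^\pm=\{c\}\id$.
\end{prop}

\begin{proof}
In $V_a\otimes V_b$,
\begin{equation}\label{four}
\begin{aligned}
Xe_{00}&=\{b\}e_{01}+x_b^{-1}\{a\}e_{10},&\qquad
Ye_{11}&=e_{01}+x_{\bar a}^{-1}e_{10},\\
e^{11}X&=x_{\bar b}\{a\}e^{01}+\{b\}e^{10},&
e^{00}Y&=x_ae^{01}+e^{10}.
\end{aligned}
\end{equation}
The coefficients are those prescribed by (W2) and, for $b=\bar a$, by (W1). This
proves the formulas. Next, $Ye_{00}$, $Xe_{11}$, $e^{00}X$ and $e^{11}Y$ vanish.
So \eqref{XY} gives
\[
\begin{aligned}
YXe_{00}&=\{a+b\}e_{00},&\qquad XYe_{11}&=\{a+b-\Ga\}e_{11},\\
e^{00}YX&=\{a+b\}e^{00},& e^{11}XY&=\{a+b-\Ga\}e^{11}.
\end{aligned}
\]
Together with $X^2=Y^2=0$, these equalities say that $s^\pm$ and $m^\pm$ commute
with $X$ and $Y$, and that $m^\pm s^\pm=\{c\}\id$. For $b=\bar a$ their right
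sides vanish, so cups and caps are equivariant too.
\end{proof}

\subsection{Isotopy Invariance}

\begin{prop}[Theorem]\label{functor}
The operator $\A$ is equivariant and depends only on the isotopy class of the
colored framed graph.
\end{prop}

\begin{proof}
All pieces are equivariant by \ref{Rlemma} and \ref{extreme}. We check the moves
\ref{moves}. Move (M1) holds by definition and by $h(\bar a)=h(a)$.

(M2). Fix the arrows at the ends. Each side then has at most one state, and the
factors $\{c\}$ and $-1$ of (W2) are the same on both sides. Since
$x_{a+b}=x_ax_b$, the other factors can be distributed among the currents. The
path of a current changes at most by a zigzag. The maximum and the minimum of a
zigzag are passed in the same horizontal direction, so their weights cancel.

(M3). For equivariant $f$ and $g$ the formula $R=PD(1+X\otimes Y)$ gives
$R(f\otimes g)=(g\otimes f)R$, and hence the same for $R^{-1}$. By \ref{Rlemma}
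this is the move.

(M4). The extreme states satisfy $Re_{00}=\pr ab e_{00}$ and
$Re_{11}=\pr{\bar a}{\bar b}e_{11}$, and $R$ commutes with $X$ and $Y$. So by
\ref{extreme}
\[
Rs^+=\pr ab s^+,\qquad Rs^-=\pr{\bar a}{\bar b}s^-,\qquad
R\cu_a=\pr a{\bar a}\cu_{\bar a},
\]
with the upper legs exchanged on the right. Multiply by the two half-twists and
apply \eqref{h}, noting that $\bar c=\bar a+\bar b$ for $s^-$. The coefficient
becomes $1$ for the cup and $\pm h(c)$ for a split. By \ref{strong} the sign is
minus exactly at a strong vertex. There it is the sign in (W2), because turning
the vertex over reverses its cyclic order in the plane.
\end{proof}

This proves part (1). From now on $B$ is a field.

\section{Alexander Invariant of Closed Graphs}

\subsection{Independence of the Cut}
Let $e$ be a point on an edge of a closed graph $\GG\subset S^3$, with a
direction of charge $a$. Removing a small ball around $e$ leaves a graph $\GG_e$
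with one lower and one upper end. It is defined up to isotopy and a half-turn
about the vertical axis. The half-turn amounts to two opposite half-twists, so
the operator $\A(\GG_e):V_a\to V_a$ is well defined. To draw $\GG_e$, put a
diagram of $\GG$ on $S^2$ and remove a small disk around $e$. For an outer arc
this is the cut used in \cite{V}.

\begin{prop}[Theorem]\label{cut}
There is an element $\UD(\GG)\in B$ such that $\A(\GG_e)=\{a\}\UD(\GG)\id$ for
every $e$ and either direction.
\end{prop}

\begin{proof}
Given two points of $\GG$, pull one to the bottom and the other to the top. The
diagram becomes a cup $\cu_a$, a middle part with operator
$T:V_a\otimes V_{\bar a}\to V_b\otimes V_{\bar b}$, and a cap $\ca_b$. In both
modules the basis vectors have degrees $\Ga,0,0,-\Ga$, and $e_{11}$ is the only
one of degree $-\Ga$. Therefore $Te_{11}=\kappa e_{11}$ and
$e^{11}T=\kappa e^{11}$ with the same $\kappa\in B$. By \ref{extreme},
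\begin{gather*}
T\cu_a=YTe_{11}=\kappa\cu_b,\\
\{b\}\ca_bT=e^{11}TX=\kappa\{a\}\ca_a .
\end{gather*}
Now $T\cu_a$ and $\ca_bT$ are the operators of $\GG$ cut at the top and at the
bottom. Bend either end to the opposite side and straighten the zigzag. The two
cuts give the scalars $\{b\}\UD$ and $\{a\}\UD$, where $\UD=\kappa/\{b\}$.
\end{proof}

This proves part (2), and $\UD$ is an isotopy invariant by \ref{functor}. A
linear relation between the operators of fragments with the same nonempty set of
ends implies the same relation for $\UD$ of closed diagrams differing only in
these fragments. To see this, cut outside the fragment.

\subsection{Unknot, Theta Graph and Tetrahedron}\label{examples}
For planar graphs with planar framing the values are immediate. A circle gives
$\{a\}^{-1}$. A theta graph gives $1$, since $m^\pm s^\pm=\{c\}\id$.

The twelve outward charges of a tetrahedron add up to $6\Ga$, so exactly two of
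its vertices are odd. Cutting an edge from an odd to an even vertex gives
$m^+(m^+\otimes1)(1\otimes s^+)s^+$ or its left-right reflection. Applying this
to $e_0$ shows that $\UD=\{b\}$, where $b$ is the charge of the edge joining the
odd vertices. This recovers \cite[7.2.C, 8.2.A]{V}.

\section{Relation to the Conway Function}

\subsection{Hartley's Definition}
We recall the definition of $\nabla$ from \cite[\S2]{H}; see also
\cite[\S3]{J}. The axioms of \cite{Tu} used in \cite{V} characterize the same
function; see \cite{BC} for a comparison of its models.

Take a connected diagram of an oriented link $L=L_1\cup\dots\cup L_k$ in which
every component has an underpass. Assign a variable $x_i$ to $L_i$ and an
unknown to each Wirtinger arc. At a crossing, let $o$ be the overpassing arc and
$w,w'$ the incoming and outgoing underpassing arcs. Let $x$ and $y$ be the
variables of the upper and the lower component. The Fox derivatives of the
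Wirtinger relator, with meridians sent to $x_i^2$, form the row
\begin{equation}\label{fox}
x^2w'+(1-y^2)o-w\qquad\text{or}\qquad w'+(y^2-1)o-x^2w
\end{equation}
at a positive or a negative crossing, respectively. Indexing each arc by the
crossing where it starts, we get a square matrix $J$.

Let $v$ be a crossing whose corner to the right of both strands lies in the
unbounded face. Let $J_v$ be $J$ without the row and the column of $v$. Then
\begin{equation}\label{hartley}
\nabla_L(x_1,\dots,x_k)=\frac{\det J_v}{y_v^2-1}\prod_ix_i^{\rho_i-\eta_i},
\end{equation}
where $\rho_i$ is the counterclockwise rotation number of $L_i$, and $\eta_i$ is
the number of crossings at which $L_i$ passes over.

\subsection{The Invariant of a Link}

\begin{prop}[Theorem]\label{conway}
Let $L$ be an oriented framed link with charges $a_1,\dots,a_k$, linking numbers
$\ell_{ij}$ and framing numbers $\ell_{ii}\in\frac12\Z$. Then
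\[
\UD(L)=\nabla_L(x_{a_1},\dots,x_{a_k})\prod_ih(a_i)^{2\ell_{ii}}
\prod_{i\ne j}\pr{a_i-\Ga}{a_j}^{\ell_{ij}}.
\]
\end{prop}

Substituting $a_i=(t_i,T_i-1,0)$ or $a_i=A_i+1$ gives part (3).

\begin{proof}
A half-twist multiplies both sides by $h(a_i)^{\pm1}$. So we may take $L$ to be
an upward braid on $n\ge2$ strands, closed on the right, with the blackboard
framing. By inserting cancelling pairs of crossings we arrange that the diagram
is connected, that each component has an overpass, and that the top crossing $v$
is $R^{-1}$ on the first two strands. Below, a crossing has sign $\Ge$, upper
charge $a$ and lower charge $b$, and unindexed products run over all crossings.

{\em The state sum.} At a level with charges $c_1,\dots,c_n$ identify the tensor
product with the exterior algebra on $f_1,\dots,f_n$ by
\[
e_{i_1}\otimes\dots\otimes e_{i_n}=
\bigwedge_{j:\,i_j=1}\frac{f_j}{x_{c_1}\cdots x_{c_{j-1}}}.
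\]
By (W4), a crossing $R$ in positions $j,j+1$ is $\pr ab$ times the map of
exterior algebras induced by a linear map. In coordinates this linear map is
\begin{equation}\label{gassner}
w'_j=w_{j+1},\qquad x_b^2\,w'_{j+1}=w_j+(x_a^2-1)w_{j+1},
\end{equation}
the other coordinates being unchanged. Let $g$ be the product of these maps and
their inverses along the braid, and $g'$ its submatrix on the indices
$2,\dots,n$. From now on $c_j$ are the charges at the bottom.

Cut the first closing arc and put $e_0$ on it. By (W1), the $j$th closing arc
has weight $x_{c_j}$ in the state $e_0$ and $-x_{c_j}$ in the state $e_1$. The
diagonal entries of the induced map are the principal minors of $g$, and the
alternating sum of the principal minors of $g'$ is $\det(1-g')$. Hence
\begin{equation}\label{Q}
\UD(L)=Q\prod\pr ab^{\Ge},\qquad
Q=\frac{x_{c_2}\cdots x_{c_n}}{\{c_1\}}\det(1-g').
\end{equation}

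{\em Hartley's determinant.} Look at the same link from behind. Signs of
crossings are preserved, and the strand $b$ now passes over. So \eqref{gassner}
and its inverse say precisely that the rows \eqref{fox} vanish, with $x=x_b$ and
$y=x_a$. The crossing $v$ is as required in \eqref{hartley}, the arc starting at
$v$ contains the first closing arc, and $y_v=x_{c_1}$. The strands run
counterclockwise, so $\prod_i x_i^{\rho_i}=x_{c_1}\cdots x_{c_n}$. Let $J'$ be
$J_v$ with each positive row divided by $x_b^2$. As $v$ is negative,
\eqref{hartley} becomes
\[
\nabla_L=\frac{x_{c_2}\cdots x_{c_n}}{\{c_1\}}\,\det J'\prod x_b^{\Ge}.
\]

We claim that $\det J'=\det(1-g')$. Subdivide the arcs at the bottom of the
braid by new unknowns $w_2,\dots,w_n$ and $w_1=0$. For $j\ge2$ add the row
``$w_j$ minus the unknown at the $j$th upper end''. Together with the normalized
rows and the unknowns of the crossings other than $v$, this is a square matrix.
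Its diagonal block on the crossings is unitriangular in the order of height, and
eliminating it leaves $1-g'$. Its diagonal block on $w_2,\dots,w_n$ is
unitriangular in a suitable order, because each component has an underpass when
seen from behind. Eliminating this block leaves $J'$. The claim follows.

Thus $\nabla_L=Q\prod x_b^\Ge$, and by \eqref{Q}
$\UD(L)=\nabla_L\prod\pr{a-\Ga}b^\Ge$. The signs of the crossings of $L_i$ over
$L_j$ add up to $\ell_{ij}$, and $\pr{a-\Ga}a=h(a)^2$ by \eqref{h}.
\end{proof}

\section{Face State Sums}

\subsection{Colorings of Faces}
Fix a diagram of a closed graph $\GG$. Its vertices, crossings and half-twists
will be called {\em nodes}. A {\em shadow domain\/} is an open set
$\Sh\subset\R^2$ whose boundary, the {\em contour\/} $C$, is a closed
$1$-manifold in general position with respect to the diagram. The diagram
divides $\Sh$ into {\em faces}.

A {\em coloring\/} $r$ assigns to each face $f$ a charge $r_f$ with
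$\{r_f\}\ne0$, so that
\begin{equation}\label{adm}
r_{\rm right}-r_{\rm left}\in\{a,\ a-\Ga\}
\end{equation}
along every directed arc of charge $a$. The charges are prescribed at finitely
many points of the faces, the {\em spots}. Each component of $\Sh$ is to contain
a spot. So there are finitely many colorings, all congruent modulo $\Ga$.

Let $\GG_{C,r}$ be the union of $C$ and the part of the diagram outside $\Sh$.
An arc of $C$, directed so that $\Sh$ is on its left, gets the charge of the
adjacent face. For a node $v$ in $\Sh$, let $\hat v_r$ be a small neighborhood of
$v$ in the diagram together with the circle bounding it. The arcs of this
circle, directed clockwise, get the charges of their faces. All new arcs have
the blackboard framing. Put
\begin{equation}\label{Z}
Z(\Sh)=\sum_r\UD(\GG_{C,r})\prod_{v\in\Sh}\UD(\hat v_r)
\prod_f\{r_f\}^{-\chi(f)}.
\end{equation}
For a half-twist $\UD(\hat v_r)=h(a)^{\pm1}$. For the other nodes $\hat v_r$ is
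a tetrahedron, isotopic to a planar one with half-twists, so its value is given
by Section \ref{examples}.

\subsection{Combs}
A {\em path\/} along $a_1,\dots,a_k$ is a sequence
$\lambda=(\lambda_0,\dots,\lambda_k)$ with
$\lambda_i-\lambda_{i-1}\in\{a_i,a_i-\Ga\}$. Splitting off $a_k,\dots,a_1$ one
at a time gives a {\em comb}
\[
s_\lambda:V_{\lambda_k}\to
V_{\lambda_0}\otimes V_{a_1}\otimes\dots\otimes V_{a_k}.
\]
Let $m_\lambda$ be the comb of merges with the same charges.

\begin{prop}[Comb Relation]\label{comb}
Let $g$ be a diagram with $k$ lower and $l$ upper ends, and $\lambda$ a path
along its lower ends. Let $\mu$ run over the paths along its upper ends with
$\mu_0=\lambda_0$. Suppose that all $\{\lambda_i\}$ and $\{\mu_i\}$ are nonzero.
Then
\[
(1\otimes\A(g))\,s_\lambda=\sum_{\mu:\ \mu_l=\lambda_k}
\frac{\{\mu_l\}}{\{\mu_1\}\cdots\{\mu_l\}}\;\UD(\hat g_{\lambda\mu})\;s_\mu ,
\]
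where $\hat g_{\lambda\mu}$ is $g$ with a clockwise circle through its ends,
colored by $\lambda$ below and by $\mu$ above.
\end{prop}

\begin{proof}
On $V_a\otimes V_b$ we have $s^+m^+-s^-m^-=\{a+b\}\id$. Indeed, by \ref{extreme}
this holds on $e_{00}$ and $e_{11}$, while on $e_{01}$ and $e_{10}$ the left
side is $XY-YX$ and \eqref{XY} applies. Since $\{a+b-\Ga\}=-\{a+b\}$, iteration
gives
\[
\id=\sum_\mu\frac{s_\mu m_\mu}{\{\mu_1\}\cdots\{\mu_l\}}.
\]
Compose this with $(1\otimes\A(g))s_\lambda$, and consider the equivariant map
\[
\varphi=m_\mu(1\otimes\A(g))s_\lambda:V_{\lambda_k}\to V_{\mu_l}.
\]
If $\mu_l=\lambda_k$, it is the operator of $\hat g_{\lambda\mu}$ cut on the
right, so $\varphi=\{\mu_l\}\UD(\hat g_{\lambda\mu})\id$. Otherwise
$\varphi e_0$ lies in $\ker Y=Be_0$ and has the wrong degree, so it vanishes.
Then $\{\lambda_k\}\varphi e_1=X\varphi e_0=0$ as well.
\end{proof}

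\subsection{Moving the Contour}

\begin{prop}[Moving Contour Theorem]\label{contour}
Suppose that during an isotopy of $C$ the spots stay in $\Sh$ and the set of
colorings stays nonempty. Then $Z(\Sh)$ is constant.
\end{prop}

\begin{proof}
A generic isotopy changes the picture only when $C$ passes a node or a tangency.
Up to reversing time, in a small rectangle $\Sh$ lies below $C$, and $C$ sweeps
upwards across a fragment $g$. This fragment is a cup, a cap or a single node,
with $k$ lower and $l$ upper ends.

A coloring before the move gives a path $\lambda$, and the part of $\GG_{C,r}$
in the rectangle is $g$ on top of the comb $s_\lambda$. Every path $\mu$ along
the upper ends with $\mu_0=\lambda_0$ is congruent modulo $\Ga$ to the path of
any coloring after the move. Such a coloring exists, so all $\{\mu_i\}\ne0$. The
extensions of the given coloring therefore correspond to the paths $\mu$ with
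$\mu_l=\lambda_k$, and after the move the rectangle contains the comb $s_\mu$.

It remains to see that the coefficient in \ref{comb} is the factor gained by the
products in \eqref{Z}. The number $\UD(\hat g_{\lambda\mu})$ is the weight of
the new node; for a cup or a cap it is the value $1$ of a theta graph. If
$l\ge1$, there are $l-1$ new faces, which are disks and contribute
$(\{\mu_1\}\cdots\{\mu_{l-1}\})^{-1}$. If $l=0$, a band of charge $\mu_0$ is
attached to the faces. It lowers $\chi$ by one and contributes $\{\mu_0\}$.
\end{proof}

\begin{rem}[Remark]
In \cite{V} colors are prescribed on the intersections of $\Sh$ with certain
regions of the diagram, while a face born during the isotopy is summed over. The
spots make this convention precise. For connected $\Sh$, prescribing a color at
a spot or on its whole region gives the same sum. Indeed, two arcs of $C$
bordering the same piece of a region outside $\Sh$ are then crossed by a simple
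closed curve meeting $\GG_{C,r}$ nowhere else. By the last step of the proof of
\ref{comb}, $\UD(\GG_{C,r})=0$ unless their charges agree.
\end{rem}

\begin{prop}[Face State Sum]
Let $e$ be an arc of charge $a$ in a diagram of $\GG$, regarded as lying on
$S^2$. Prescribe charges $u,u'$ on the two adjacent faces. If they extend to a
coloring of all faces, then
\begin{equation}\label{face}
\UD(\GG)=\frac{\{u\}\{u'\}}{\{a\}}\sum_r\prod_v\UD(\hat v_r)
\prod_f\{r_f\}^{-\chi(f)},
\end{equation}
where $r$ runs over the extensions, $v$ over all nodes and $f$ over all faces.
\end{prop}

\begin{proof}
Let $\Sh$ be a small disk centered on $e$, with a spot on each side of $e$. Then
$\GG_{C,r}$ is $\GG$ with a bigon $m^\pm s^\pm=\{a\}\id$ inserted in $e$. So
$Z(\Sh)=\{a\}\UD(\GG)/(\{u\}\{u'\})$. Enlarge the disk until it contains the
diagram. Colorings exist throughout, by restriction, so \ref{contour} applies.
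At the end $\GG_{C,r}$ is a circle in the unbounded face $f$. Its value
$\{r_f\}^{-1}$ accounts for the point at infinity, and $Z(\Sh)$ is the sum in
\eqref{face}.
\end{proof}

This proves part (4) and completes the proof of the Main Theorem.

\section{Appendix. Dictionary to Viro's Notation}

\subsection{Weights}
For $\nu=2$, our arrows and charges are the light arrows and charges of
\cite[3.3]{V}. Odd vertices are the sinks and even vertices the sources. With
$x_a=\im^a$, rules (W1)--(W4) give Table 7 of \cite{V}, which restates Tables 5
and 6.

For $\nu=1$, an arrow along the orientation of its edge is a boson, and an arrow
against it is a fermion. On an edge of color $(t,T)$ they have $x=t^2$ and
$x=-t^{-2}$, respectively. Both have $\{a\}=[t]:=t^2-t^{-2}$ and $h=t^{-T}$.
With $t=q^j$ and $T=J$, the rules give Tables 1 and 2 of \cite{V}. Tables 3 and
4 are defined from these by the same substitution \cite[2.9]{V}; where the
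printed Table 3 differs from Table 1, we follow Table 1.

For example, take $s^+$ with multiplicities $u$, $v$ on the upper legs and $t$
on the lower leg. By \ref{extreme} and \eqref{four} its nonzero entries are
$[t]$, $[v]$ and $x_b^{-1}[u]$. The last is $v^{-2}[u]$ or $-v^2[u]$, according
as the right leg is oriented up or down. For a crossing $R$ of $(t,T)$ over
$(u,U)$, the states in which both arrows go straight through have weight
$\pr ab^{\pm1}$, computed from the charges and the crossing sign of the arrows.
The one other nonzero entry is $[t]$ times
\[
t^{1-U}u^{-1-T},\qquad t^{-1-U}u^{1-T},\qquad
-t^{1+U}u^{1+T},\qquad t^{U-1}u^{T-1}
\]
for the orientations up-up, down-down, up-down and down-up.

For the functor $\mathcal{RT}^1$ of \cite[2.5]{V}, with complex colors $(j,J)$,
take $W=\C$, replace $M$ in the definition of $G$ by the additive group of
exponents $j\in\C$, and read $t^F$ as $q^{jF}$. The proofs are unchanged.

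\subsection{Actions}
For $\nu=2$, the operators $X,Y,K$ and multiplication by the degree are the
generators of the algebra $U^2$ of \cite[3.4]{V}. For $\nu=1$, let $\sigma$
multiply a vector of degree $d$ by $(-1)^{p(d)}$. The generators $Z,Y,K$ of the
superalgebra $U^1$ of \cite[Appendix 1]{V} act, Koszul signs included, as our
$X\sigma$, $Y$, $K\sigma$. The generator $F$ multiplies by the middle component
of the degree. So equivariance in \ref{functor} shows that $\A^\nu$ takes values
in $U^\nu$-modules, as in \cite{V}. The same argument applies to
$\mathcal{RT}^1$ and $U_qgl(1|1)$.

\subsection{Faces}
In \cite{V} a face carries an orientation and a color, of charge $a$ say. We put
$r_f=a$ if the orientation is counterclockwise, and $r_f=\bar a$ otherwise.
Conditions 10.1.A and 10.1.B of \cite{V} then become \eqref{adm}. The sum
\eqref{Z} is that of \cite[10.4]{V}, with the twist factor distributed over the
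nodes.

\end{document}
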